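# A Universal Limit for Lunar Minimum Spanning Trees with Many Colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draganov, Edelsbrunner, Rosenmeier, and Saghafian proved that the lunar minimum spanning tree of $n$ random points in $[0,1]^2$ with $s+1$ random colors has expected cost asymptotic to $c_s\sqrt n$. They asked for bounds on these constants and for relations between them. We prove that $c_s\sim c_*\sqrt{(\ln s)/s}$ as $s\to\infty$, with $1/(e\sqrt\pi)\le c_*\le 1/\sqrt\pi$. The same law holds when $s$ grows with $n$, and the points need not be random: all evenly spread sets give the same constant. This follows from a limit theorem for the entire persistence diagram of the growing lunes, in every dimension and homology degree.

## 1. Introduction

Suppose a finite set in $\mathbb R^d$ is partitioned into $s+1$ colors. A *lune* is the intersection of $s+1$ balls of radius $r$, centered at one point of each color. As $r$ increases, components of the union of lunes appear and merge. The *lunar Euclidean minimum spanning tree* (lunar EMST) of Draganov, Edelsbrunner, Rosenmeier, and Saghafian [DERS26] records these events, and its cost is twice the total lifetime of the components that die. For one color, it is the ordinary EMST.

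The persistence diagrams of the lunes are relative diagrams of chromatic persistence [CDES26], which measure how the colors mingle. Reading such a measurement requires a baseline for random colorings. For uniform random points in the unit square, [DERS26] shows that the expected cost is asymptotic to $c_s\sqrt n$, in the tradition of Beardwood, Halton, and Hammersley [BHH59]. Bounds and estimates for one and two colors are given in [DERS25]. The size of $c_s$ for more colors was left open.

We determine this baseline when there are many colors. After a shift and a change of scale, the persistence diagram of the lunes converges to a deterministic measure. The limit is the same for uniform random points, for a grid, and for every other set of small discrepancy. The total persistence in each degree $p<d$ is asymptotic to a positive constant times
$$(n/s)^{1-1/d}\,(\ln s)^{(d-1)^2/d}.$$
In the plane, the constants in degrees $0$ and $1$ agree, and we locate them within a factor of $e$. We do not obtain the exact value of $c_s$ for any fixed $s$.

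Limits of persistence diagrams for one color are due to Hiraoka, Shirai, and Trinh [HST18], whose use of persistent Betti numbers we follow; see also [DiPo19]. Those limits depend on the point process, although Bobrowski and Skraba [BoSk24] showed that the law of the death-to-birth ratio does not depend on the sampling density. Our limit rests on the classical fact that the last holes in a random covering resemble Poisson polytopes [Hal85, Jan86]. It is a max-stable field in the sense of de Haan [Haa84], and related fields with flat-topped polytopes appear in [LBB11].

**Outline.** Section 2 collects the deterministic tools. Section 3 constructs the limiting field. Section 4 states and proves the main theorem. Section 5 lists open questions. Appendix A addresses the algorithmic question in [DERS26].

## 2. Lunes and their Persistence Diagrams

We fix $d\ge2$ and a coefficient field. We write $Q=[0,1]^d$, and $m=s+1\ge2$ for the number of colors. Constants $C,c>0$ depend only on $d$ unless a subscript says otherwise.

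### 2.1. Growing Lunes

For finite sets $A_0,\dots,A_s\subseteq Q$, define
$$f(x)=\max_{0\le i\le s}\ \min_{a\in A_i}\|x-a\|.$$
This function is $1$-Lipschitz, and $F_r=f^{-1}[0,r]$ is the union of the lunes of radius $r$. Let $\mathrm{Dgm}_p(f)$ be the multiset of finite birth-death pairs $(u,v)$, $u<v$, in degree $p$; see [EdHa10]. We call these pairs *bars* and write $\|\mathrm{Dgm}_p(f)\|_1=\sum(v-u)$. If a color is absent, then $f=\infty$ and the diagrams are empty. In the plane, the cost of the lunar EMST is $2\|\mathrm{Dgm}_0(f)\|_1$.

Moving $x$ straight to its nearest point in a box that contains $Q$ does not increase its distance to any point of $Q$. Restricting $f$ to such a box therefore preserves the diagrams. In particular, all births and deaths lie in $[0,\sqrt d]$. By the Nerve Theorem, the number of bars is bounded in terms of the number of points.

We also use the Stability Theorem [CCGGO09]: if two filtrations are $\varepsilon$-interleaved, their bars can be matched so that endpoints move by at most $\varepsilon$ and unmatched bars have length at most $2\varepsilon$.

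### 2.2. Critical Points

Call $a\in A_i$ *active* at $x$ if it is a nearest point of $A_i$ to $x$ and $\|x-a\|=f(x)$. Call $x$ *critical* if it lies in the convex hull of its active points. A critical point lies in $Q$. It is the center of the smallest ball enclosing its active points, so these points determine it.

The colored set is *generic* if its points are distinct and no $d+2$ of them lie on a sphere. In this case $f>0$, and at most $d+1$ points are active at any $x$.

**Lemma 2.1.** *For a generic set, the number of births and deaths at $r$ is at most $C$ times the number of critical points with value $r$.*

*Proof.* Near any $x$, the function $f$ is a maximum of minima of the distances to the points active at $x$. If $x$ is not critical, there is a unit vector along which all these distances decrease at a positive rate, throughout a neighborhood of $x$.

Let $x_1,\dots,x_k$ be the critical points with value $r$. Choose $\rho>0$ so that the closed balls $B_i$ of radius $2\rho$ around them are disjoint and the local description of $f$ holds on each. Let $Y$ be the compact set of points in $f^{-1}(r)$ at distance at least $\rho$ from all $x_i$. A partition of unity gives a smooth vector field of length at most $1$ along which $f$ never increases, and along which it decreases at a definite rate near $Y$.

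Let $\varepsilon$ be small and follow this field for time $\rho$, starting in $F_{r+\varepsilon}$. A trajectory that comes within $\rho$ of some $x_i$ ends in $B_i$. Every other trajectory ends in $F_{r-\varepsilon}$. By excision for compact semi-algebraic sets, the identity on $H_*(F_{r+\varepsilon},F_{r-\varepsilon})$ thus factors through
$$\bigoplus\nolimits_i H_*(F_{r+\varepsilon}\cap B_i,\ F_{r-\varepsilon}\cap B_i).$$
Each of these pairs is defined by a bounded number of quadratic inequalities. Such pairs have finitely many topological types [Har80], so each summand has dimension at most $C$. Finally, the dimension of $H_*(F_{r+\varepsilon},F_{r-\varepsilon})$ is the number of births and deaths at $r$. ∎

### 2.3. Approximation on a Grid

For a function $g$ and a test function $\varphi$, write
$$\varphi[g]=\sum_{(u,v)\in\mathrm{Dgm}_p(g)}\varphi(u,v).$$
The next lemma shows that these sums are nearly additive. Partition the grid $\varepsilon\cdot\{0,\dots,NM-1\}^d$ into $N^d$ cubical *blocks* of $M^d$ vertices each.

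**Lemma 2.2.** *Let $\psi$ be smooth with compact support in $\{u<v\}$, and let $\varepsilon$ be sufficiently small in terms of $\psi$. For each $M$, there is a bounded continuous function $\Psi$ of $M^d$ variables with the following property. If $g$ is a semi-algebraic $1$-Lipschitz function on the box spanned by the grid, then*
$$\Big|\psi[g]-\sum\nolimits_{B}\Psi(g|_B)\Big|\le C_\psi\big(\varepsilon\cdot\#\mathrm{Dgm}_p(g)+N^dM^{d-1}\big),$$
*where the sum is over the blocks.*

*Proof.* Filter the cubical complex $K$ of the grid by giving each cell the maximum of $g$ over its vertices. This filtration is $\sqrt d\,\varepsilon$-interleaved with the sublevel sets of $g$. For small $\varepsilon$, the function $\psi$ vanishes on all unmatched bars. Hence
$$|\psi[g]-\psi[K]|\le C_\psi\,\varepsilon\cdot\#\mathrm{Dgm}_p(g).$$

Let $\mathrm{rk}(u,v)$ be the rank of $H_p(K_u)\to H_p(K_v)$. Integrating bar by bar gives
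$$\psi[K]=-\iint\partial_u\partial_v\psi(u,v)\,\mathrm{rk}(u,v)\,du\,dv .$$
In terms of cycle and boundary groups,
$$\mathrm{rk}(u,v)=\dim\big(Z_p(K_u)+B_p(K_v)\big)-\dim B_p(K_v),$$
so deleting a maximal cell changes the rank by at most $1$.

Delete, in order of decreasing dimension, the at most $CN^dM^{d-1}$ cells with vertices in more than one block. What remains is the disjoint union of the block complexes. Let $\Psi$ be the value of $\psi[\,\cdot\,]$ on a block complex, as a function of its vertex values. It is bounded because the number of cells is, and it is continuous by stability. ∎

## 3. The Envelope of Poisson Tents

With many colors, the value of $f$ at a point is set by a color with an unusually large hole there. Across such a hole, the graph of the distance to this color resembles a polyhedral tent. This section describes the limit of that picture.

### 3.1. Tents and their Envelope

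Let $\sigma$ be the uniform probability measure on $\mathbb S^{d-1}$. A *tent* is a function
$$Z(y)=\min_{k\ge0}\big(\theta_k-\langle\xi_k,y\rangle\big),$$
where $\theta_0<\theta_1<\cdots$ tend to infinity and the $\xi_k$ are unit vectors. We define an infinite measure $\Lambda$ on tents as follows. The first term $\theta_0$ has density $e^{-\theta_0}$ on $\mathbb R$, the gaps $\theta_{k+1}-\theta_k$ are independent standard exponentials, and the $\xi_k$ are independent with law $\sigma$.

The *envelope* $G$ is the pointwise maximum of a Poisson process of tents with intensity $\Lambda$. Each tent is $1$-Lipschitz with $Z(0)=\theta_0$, so $G$ is locally a maximum of finitely many tents.

**Lemma 3.1.** *Let $H:\mathbb S^{d-1}\to\mathbb R$ be continuous. The tents with $\theta_k>H(\xi_k)$ for all $k$ have measure $\exp(-\int H\,d\sigma)$. Under the normalized restriction of $\Lambda$ to these tents, the pairs $(\theta_k,\xi_k)$ form a Poisson process with intensity $d\theta\,d\sigma$ above the graph of $H$.*

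*Proof.* Take $t<\min H$. The tents with $\theta_0>t$ have measure $e^{-t}$. After normalization, $\theta_0-t$ is a standard exponential, so the pairs form a Poisson process on $(t,\infty)\times\mathbb S^{d-1}$. This process avoids the region below the graph with probability $\exp(-\int(H-t)\,d\sigma)$, independently of its points above the graph. ∎

Given finitely many points $y_a$ and levels $t_a$, set $H_I(\xi)=\max_{a\in I}(t_a+\langle\xi,y_a\rangle)$ for each non-empty index set $I$. A tent satisfies $Z(y_a)>t_a$ for all $a\in I$ iff its pairs lie above the graph of $H_I$. Inclusion-exclusion gives
$$\mathbb P\big[G(y_a)\le t_a\text{ for all }a\big]=e^{-V},\qquad V=\sum_{I\neq\emptyset}(-1)^{\#I-1}e^{-\int H_I\,d\sigma}.\tag{3.1}$$
In particular, $\mathbb P[G(0)\le t]=\exp(-e^{-t})$.

### 3.2. Shapes of the Envelope

The first lemma below will show that the limit diagram is not empty. The second will give an upper bound in the plane.

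**Lemma 3.2.** *Let $g_0$ be $1$-Lipschitz and $Y\subseteq\mathbb R^d$ finite. With positive probability, $|G-g_0|<\frac12$ on $Y$.*

*Proof.* Let $E$ be the set of tents with $Z\ge g_0+\frac12$ somewhere on $Y$. It has finite measure. For $y\in Y$, let $E_y$ be the set of tents outside $E$ with $Z(y)>g_0(y)$. It suffices to show that $\Lambda(E_y)>0$, since the process then avoids $E$ and meets every $E_y$ with positive probability.

Apply Lemma 3.1 with $H(\xi)=g_0(y)+\langle\xi,y\rangle$. For each $y'\in Y$, consider the open set
$$\big\{(\theta,\xi)\ :\ H(\xi)<\theta<g_0(y')+\tfrac12+\langle\xi,y'\rangle\big\}.$$
It is non-empty: take $\xi$ in the direction of $y'-y$ and use the Lipschitz condition. With positive probability, each of these sets contains a pair, and then the tent belongs to $E_y$. ∎

**Lemma 3.3.** *For $d=2$, the probability that $G\le t$ throughout a disk of radius $\rho$ is $\exp\big(-e^{-t}(1+\rho/2)^2\big)$.*

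*Proof.* Raising a set of tents by $t$ multiplies its measure by $e^{-t}$, so assume $t=0$. By Lemma 3.1, the tents with $Z(y)>0$ have measure $1$, for every $y$. For these tents, the polygon $\{Z>0\}$ is distributed as the cell containing $y$ in a stationary isotropic Poisson line tessellation, normalized so that on average $\rho$ lines meet the disk.

Divide by the area of the polygon and integrate over $y$. This shows that the measure of the tents that are positive somewhere on the disk equals the expected number of cells meeting the disk. The number of cells is one plus the number of chords plus the number of their crossings. Two random chords cross with probability $\frac12$; see [ScWe08]. The expectation is therefore $1+\rho+\rho^2/4$. ∎

## 4. Main Theorem

### 4.1. Statement and Proof Strategy

Let $X_1,\dots,X_n$ be independent random points in $Q$. Their laws may differ, and they may be deterministic. Color the points independently and uniformly with $m$ colors, and set $\mu(K)=\sum_i\mathbb P[X_i\in K]$. With $\nu_d$ the volume of the unit ball, define
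$$L=\ln m,\qquad R=\Big(\frac{mL}{\nu_dn}\Big)^{1/d},\qquad\delta=\frac{R}{dL}.$$
For uniform points, a ball of radius $R$ misses about one color. Enlarging the radius by $\delta$ adds about one point of each color.

The *discrepancy* $\Delta$ is the supremum of $|\mu(K)-n\,\mathrm{vol}(K)|$ over convex Borel sets $K\subseteq Q$ of diameter at most $R$. We call a sequence of such models *admissible* if
$$m\to\infty,\qquad\Delta=o(m),\qquad n/(mL^{2d+1})\to\infty .$$
The last condition says that $RL^2\to0$. Uniform random points have $\Delta=0$. Any set with one point in each cube of a regular grid has $\Delta=O((mL)^{1-1/d})=o(m)$.

**Theorem 4.1.** *For each $0\le p<d$, there is a finite non-zero measure $\mathcal D_{p,d}$ on $\{u<v\}$, with finite first moments, that has the following property. Let $\varphi$ be continuous on $\{u\le v\}$, zero on the diagonal, and of at most linear growth. Along every admissible sequence,*
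$$\delta^d\sum_{(u,v)\in\mathrm{Dgm}_p(f)}\varphi\Big(\frac{u-R}{\delta},\frac{v-R}{\delta}\Big)\ \longrightarrow\ \int\varphi\,d\mathcal D_{p,d}$$
*in mean. In particular, $\delta^{d-1}\|\mathrm{Dgm}_p(f)\|_1$ converges in mean to $\kappa_{p,d}=\int(v-u)\,d\mathcal D_{p,d}>0$.*

**Theorem 4.2.** *In the plane, $\frac1{4\pi e}\le\kappa_{0,2}=\kappa_{1,2}\le\frac1{4\pi}$.*

For $d=2$, we have $1/\delta=2\sqrt{\pi nL/m}$, so we set $c_*=4\sqrt\pi\,\kappa_{0,2}$.

**Corollary 4.3.** *Along every admissible sequence in the plane, the cost of the lunar EMST divided by $\sqrt{n(\ln s)/s}$ converges in mean to $c_*$. Furthermore,*
$$\lim_{s\to\infty}c_s\sqrt{\frac{s}{\ln s}}=c_*\qquad\text{and}\qquad\frac1{e\sqrt\pi}\le c_*\le\frac1{\sqrt\pi}.$$

To get the statement about $c_s$, use uniform random points. For each $s$, choose $n\ge s^2$ so large that the expected cost divided by $\sqrt n$ is within $1/s$ of $c_s$, which is possible by [DERS26, Theorem 4.1].

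We prove Theorem 4.1 from two conditions. Call $t(x)=(f(x)-R)/\delta$ the *height* of $x$, and write $g_z(y)=t(z+\delta y)$, which is a $1$-Lipschitz function of $y$.

**I. Few critical points.** For every $T\ge0$,
$$\limsup\ \delta^d\,\mathbb E\sum_{x\text{ critical},\ |t(x)|\ge T}\big(1+|t(x)|\big)\le Ce^{-T/(2d)}.$$

**II. Local convergence.** Let $z,z'\in Q$ be at distance at least $2R$ from $\partial Q$ and at least $4R$ from each other. The finite-dimensional distributions of $(g_z,g_{z'})$ converge to those of two independent copies of $G$, uniformly in $z$ and $z'$.

We begin with two preparations. First, cutting a convex set $K$ of diameter at most $\lambda R$, $\lambda\ge1$, by a grid of cubes with diameter $R$ gives
$$|\mu(K)-n\,\mathrm{vol}(K\cap Q)|\le C\lambda^d\Delta.\tag{4.1}$$

Second, we may assume that the points are almost surely generic. Replace $X_i$ by $(1-\gamma)X_i+\gamma U_i$, with independent uniform points $U_i\in Q$. By (4.1), the new discrepancy is at most $C\Delta+Cn\gamma$. For fixed $n$ and $m$, stability and bounded convergence show that the sum in Theorem 4.1 converges in mean to its original value as $\gamma\to0$. So it suffices to let $\gamma$ tend to zero fast enough along the sequence.

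### 4.2. There are Few Critical Points

We first count the critical points whose spheres lie between two given sets.

**Lemma 4.4.** *Let $B^-\subseteq B^+$, $\alpha=\mu(B^-)/m$, and $\beta=\mu(B^+\setminus B^-)/m$. Consider the critical points $x$ for which the closed ball of radius $f(x)$ around $x$ lies in $B^+$ and contains $B^-$ in its interior. Their expected number is at most*
$$C\sum_{1\le j\le k\le d+1}\beta^k\,(me^{-\alpha})^j.$$
*If $\alpha+\beta=O(L)$ and $m$ is large, the bound can be multiplied by $\exp(-\frac14me^{-\alpha-\beta})$.*

*Proof.* Suppose the critical point has $k$ active points, and let $J$ be the set of their colors, with $j=\#J$. Then

1. the active points lie in $B^+\setminus B^-$;
2. no other point with color in $J$ lies in $B^-$;
3. every color outside $J$ occurs in $B^+$.

There are at most $Cm^j$ ways to assign $j$ colors to $k$ ordered points. For each assignment, the probability of (1) with these colors, summed over the choices of $k$ indices, is at most $\beta^k$.

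Events (2) and (3) concern the other $n-k$ points. Write $p_i^\pm=\mathbb P[X_i\in B^\pm]$. The probability of (2) is $\prod_i(1-jp_i^-/m)\le Ce^{-j\alpha}$. This proves the first bound.

Given (2), the other points remain independent. Each has probability at most $p_i^+/(m-j)$ to lie in $B^+$ with a specified color outside $J$. That color is therefore missing from $B^+$ with probability at least
$$\exp\Big(-\frac{\mu(B^+)}{m-j-1}\Big)\ge\tfrac12e^{-\alpha-\beta}.$$
When independent balls are thrown into bins with arbitrary probabilities, the occupancy numbers are negatively associated [DuRa98]. So the conditional probability of (3) is at most $(1-\frac12e^{-\alpha-\beta})^{m-j}$, which gives the extra factor. ∎

**Lemma 4.5.** *Condition I holds.*

*Proof.* We fix $\lambda\ge2$, depending only on $d$, in the last step.

*Small radii.* Cover $Q$ by $O(\delta^{-d})$ grid cells of diameter at most $\delta$, and choose a point $z\in Q$ in each. Consider the critical points in one cell with $f(x)<\lambda R$ and height in $[\ell,\ell+1)$. Here $\ell$ is an integer with $-dL-1\le\ell\le CL$. Apply Lemma 4.4 to the open and closed balls around $z$ with radii
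$$\max\{0,R+(\ell-1)\delta\}\qquad\text{and}\qquad R+(\ell+2)\delta .$$
The shell between them has volume at most $Cm/n$. By (4.1), we get $\beta\le C$ and $\alpha=O(L)$. With $\tau=\alpha-L$, the expected number of these critical points is at most
$$C\sum_{j=1}^{d+1}e^{-j\tau}\exp(-ce^{-\tau})\le Ce^{-|\tau|}.\tag{4.2}$$

Suppose $z$ is at distance at least $2\lambda R$ from $\partial Q$. If $wR$ is the smaller radius, then (4.1) gives $\tau=L(w^d-1)+o(1)$. Since $|w^d-1|\ge|w-1|$, we have $|\tau|\ge|\ell|/d-C$. Multiply (4.2) by $2+|\ell|$, and sum over $|\ell|\ge T-1$ and over these cells. The total is at most $C\delta^{-d}e^{-T/(2d)}$.

There are $O(R\delta^{-d})$ cells closer to $\partial Q$. Each has $O(L)$ values of $\ell$, with weight $O(L)$, and (4.2) is bounded. These cells contribute $O(RL^2\delta^{-d})=o(\delta^{-d})$.

*Large radii.* Consider the critical points with $f(x)\in[\rho,2\rho)$, where $\rho=2^i\lambda R\le\sqrt d$ and $i\ge0$. Cover $Q$ by $O(R^{-d})$ cells of diameter at most $R$, and use the balls of radii $\rho/2$ and $3\rho$ around a point of $Q$ in each. Set $v=(\rho/R)^d$.

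The smaller ball meets $Q$ in volume at least $c\rho^d$. By (4.1), we have $\alpha\ge c'vL$ and $\beta\le CvL$ for large $m$, where $c'>0$ depends only on $d$. Choose $\lambda$ with $c'\lambda^d\ge2$, so that $me^{-\alpha}\le m^{-c'v/2}\le1/m$. The heights are $O(vL)$. By the first bound in Lemma 4.4, these critical points contribute at most
$$CR^{-d}\sum_i(vL)^{d+2}m^{-c'v/2}=O(R^{-d}L^{d+2}/m)=o(\delta^{-d}).\qquad∎$$

### 4.3. The Distance Function Converges Locally

**Lemma 4.6.** *Condition II holds.*

*Proof.* Take any sequence of allowed pairs $z,z'$. Fix finitely many points $y_a$ and levels $t_a$, each assigned to $z$ or to $z'$. Let $B_a$ be the closed ball with radius $R+\delta t_a$ and center $z+\delta y_a$ or $z'+\delta y_a$. Let $W$ be the number of colors missing from at least one of these balls. All the rescaled values are at most their levels iff $W=0$.

For a non-empty index set $I$, write $U_I=\bigcup_{a\in I}B_a$. If all indices in $I$ are assigned to the same point, then $U_I$ is star-shaped about it, with radial function $R+\delta H_I(\xi)+O(\delta^2/R)$. Apply (4.1) to the intersections of the balls and use inclusion-exclusion. This gives
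$$\frac{\mu(U_I)}m=L\int\Big(1+\frac{H_I}{dL}+O(L^{-2})\Big)^dd\sigma+o(1)=L+\int H_I\,d\sigma+o(1).$$
If $I$ involves both $z$ and $z'$, then $\mu(U_I)/m=2L+O(1)$. Hence
$$\sum_{I\ne\emptyset}(-1)^{\#I-1}\,m\,e^{-\mu(U_I)/m}\ \longrightarrow\ V+V',$$
where $V$ and $V'$ are the sums in (3.1) for the two groups of indices. Each term of the sum is bounded.

Now fix $k$ distinct colors and index sets $I_1,\dots,I_k$. The probability that the $l$-th color is missing from $U_{I_l}$, for all $l$, is
$$\prod_{i=1}^n\Big(1-\frac1m\sum_{l=1}^k\mathbb P[X_i\in U_{I_l}]\Big)=\big(1+O(L/m)\big)\prod_{l=1}^ke^{-\mu(U_{I_l})/m}.$$
By inclusion-exclusion for each color, the $k$-th factorial moment of $W$ tends to $(V+V')^k$. So $W$ converges in law to a Poisson variable, and $\mathbb P[W=0]\to e^{-V}e^{-V'}$. By (3.1), this is the claim. ∎

### 4.4. The Persistence Diagram Converges

Let $g(y)=t(\delta y)$. The left-hand side in Theorem 4.1 is $\delta^d\varphi[g]$. Charge each bar to its endpoint of larger absolute value. Lemma 2.1 and Condition I then give
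$$\limsup\ \delta^d\,\mathbb E\sum_{\substack{(u,v)\in\mathrm{Dgm}_p(g)\\ \max\{|u|,|v|\}\ge T}}\big(1+|u|+|v|\big)\le Ce^{-T/(2d)}.\tag{4.3}$$

First, let $\psi$ be smooth with compact support in $\{u<v\}$. Fix a small $\varepsilon$, set $M=\lceil\varepsilon^{-d-1}\rceil$, and let $N$ be the least integer with $(NM-1)\varepsilon\ge1/\delta$. The grid of Lemma 2.2 spans a box containing $Q/\delta$, and $N^d\delta^d\to(M\varepsilon)^{-d}$. By that lemma and by (4.3) with $T=0$,
$$\limsup\ \delta^d\,\mathbb E\Big|\psi[g]-\sum\nolimits_B\Psi(g|_B)\Big|\le C_\psi\,\varepsilon .$$
Here we set $\Psi=0$ when a color is absent.

Since $R\to0$, Condition II applies to all but a vanishing fraction of the pairs of blocks. The function $\Psi$ is bounded and continuous. So the average of $\Psi(g|_B)$ over the blocks has variance tending to $0$, and its mean tends to $\mathbb E\Psi(G|_{B_0})$, where $B_0$ is the block at the origin. Setting $\ell_\varepsilon=(M\varepsilon)^{-d}\,\mathbb E\Psi(G|_{B_0})$, we obtain
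$$\limsup\ \mathbb E\big|\delta^d\psi[g]-\ell_\varepsilon\big|\le C_\psi\,\varepsilon .$$
It follows that $|\ell_\varepsilon-\ell_{\varepsilon'}|\le C_\psi(\varepsilon+\varepsilon')$. Hence $\ell_\varepsilon$ has a limit $\ell(\psi)$ as $\varepsilon\to0$, and $\delta^d\psi[g]\to\ell(\psi)$ in mean. This limit is defined in terms of $G$ alone, so it is the same for all admissible sequences.

The functional $\ell$ is linear and positive, and $|\ell(\psi)|\le C\sup|\psi|$ by (4.3). It is therefore integration against a finite measure, which we call $\mathcal D_{p,d}$. By monotone approximation, (4.3) also shows that $\mathcal D_{p,d}$ has finite first moments.

Finally, let $\varphi$ be as in the theorem. For any $T$ and $\gamma>0$, there is a smooth $\psi$ with compact support in $\{u<v\}$ such that $|\varphi-\psi|\le\gamma$ on $[-T,T]^2$ and $|\varphi-\psi|\le C_\varphi(1+|u|+|v|)$ everywhere. By (4.3),
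$$\limsup\ \delta^d\,\mathbb E\big|\varphi[g]-\psi[g]\big|\le C\gamma+C_\varphi e^{-T/(2d)}.$$
As $\gamma\to0$ and $T\to\infty$, we also have $\int\psi\,d\mathcal D_{p,d}\to\int\varphi\,d\mathcal D_{p,d}$. This proves the convergence in Theorem 4.1.

### 4.5. The Limit is Non-zero

Let $\Sigma$ be a round $p$-sphere of radius $10$ centered at the origin. Let $g_0$ be the distance to $\Sigma$, and $B=[-20,20]^d$. Suppose $|g-g_0|\le1$ on $B$. Then
$$\Sigma\subseteq\{g\le1\}\cap B\subseteq\{g\le8\}\cap B\subseteq\{g_0\le9\}.$$
The last set deformation retracts to $\Sigma$, so the middle inclusion is non-zero on $H_p$.

We also have $g\ge9$ on $\partial B$. Up to level $8$, the part of a sublevel set inside $B$ is therefore a union of its components. It contributes a class that lives from level $1$ to level $8$, regardless of what happens outside $B$.

Tile $Q/\delta$, except for a boundary layer, by translates of $B$. Call a tile *good* if $g$ is within $1$ of the translated $g_0$ on it. Different good tiles contribute independent classes, and at most one class never dies. Hence
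$$\|\mathrm{Dgm}_p(g)\|_1\ge7\,(\#\text{good tiles}-1).$$

Both functions are $1$-Lipschitz, so a tile is good if they differ by less than $\frac12$ on a finite $\frac14$-net. This is an open condition. By Condition II and Lemma 3.2, its probability is bounded below for all but a vanishing fraction of the tiles. Therefore $\kappa_{p,d}>0$, which completes the proof of Theorem 4.1. ∎

### 4.6. The Constant in the Plane

We now prove Theorem 4.2. By Theorem 4.1, we may choose the model, so we take $n=m^2$ uniform random points. By Lemma 4.5 and its proof, we may disregard critical points within $O(R)$ of $\partial Q$, and pass from bounded height intervals to all heights.

A critical point with $k$ active points of $j$ colors has *index* $k-j$. By [DERS26, Lemma 2.2], the indices $0,1,2$ correspond to the critical nodes, arcs, and triangles of the lunar Delaunay mosaic. Passing a critical point thus changes the Euler characteristic of the sublevel set by $(-1)^{k-j}$.

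**Lemma 4.7.** *Write $\eta=e^{-t}$. After multiplication by $\delta^2$, the expected counting measures of the heights of the critical points of index $0,1,2$ converge to the measures with densities*
$$\frac{\eta^3e^{-\eta}}{4\pi},\qquad\frac{3\eta^2e^{-\eta}}{4\pi},\qquad\frac{\eta e^{-\eta}}{4\pi}.$$

*Proof.* The active points of a critical point form a diametral pair or an acute triangle. Parametrize the radius by $a=n\pi r^2$. By the Blaschke–Petkantschin formula [ScWe08, ENR17], the expected numbers of pairs and of acute triples, per unit area of centers, are asymptotic to $2n\,da$ and $na\,da$. At height $t$, we have $a=m(L+t+o(1))$ and $da\sim m\,dt$. Since $\delta^{-2}=4\pi nL/m$, the triples number $(1+o(1))\,m^3\,dt/(4\pi\delta^2)$.

A triple has $j=3,2,1$ colors with probabilities asymptotic to $1$, $3/m$, $1/m^2$. Its open disk contains no point of these colors with probability
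$$(1-j\pi r^2/m)^{n-3}\sim(\eta/m)^j.$$

Given this event, the other points remain independent. The probability that one of them lies in a given set with a given other color changes by a factor $1+O(1/m)$. So the proof of Lemma 4.6 applies to the other $m-j$ colors, and their rescaled distance function around the center converges to $G$. They all occur in the disk with probability tending to $\mathbb P[G(0)\le t]=e^{-\eta}$. Multiplying these factors gives the three densities.

The same calculation for pairs gives $O(n/m)=o(\delta^{-2})$. ∎

*Proof of Theorem 4.2.* Set $\omega(t)=\eta e^{-\eta}/(4\pi)$. The alternating sum of the three densities is $\omega''(t)$. Let $t_0$ be the minimum height, and note that $\delta^2\,\mathbb E|t_0|\to0$ by Condition I.

*Equality.* Every critical point except the lowest is an endpoint of exactly one bar. Hence
$$\|\mathrm{Dgm}_0(g)\|_1-\|\mathrm{Dgm}_1(g)\|_1=t_0-\sum\nolimits_x(-1)^{\mathrm{index}(x)}\,t(x).$$
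Taking limits, $\kappa_{0,2}-\kappa_{1,2}=-\int t\,\omega''(t)\,dt=0$.

*Lower bound.* The number of components of a planar sublevel set is at least its Euler characteristic. Integrating over the levels $t\le0$ gives
$$\|\mathrm{Dgm}_0(g)\|_1+|t_0|\ \ge\sum_{t(x)\le0}(-1)^{\mathrm{index}(x)}\,|t(x)|.$$
Hence $\kappa_{0,2}\ge\int_{-\infty}^0|t|\,\omega''(t)\,dt=\omega(0)=1/(4\pi e)$.

*Upper bound.* By Alexander duality, the bars in degree $1$ record the components of the superlevel sets as the level decreases. The bar of a local maximum $x$ ends when its component first meets a higher point.

Suppose some point within distance $2\ell\delta$ of $x$ is higher than $x$. By the Lipschitz condition, the height exceeds $t(x)-\ell$ along the segment between them, so the bar has length less than $\ell$. A bar of length at least $\ell$ therefore requires the height to be at most $t(x)$ throughout this disk.

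Impose this requirement on the other $m-1$ colors in the proof of Lemma 4.7, at finitely many points of the disk, and then let these points become dense. By Lemma 3.3, the factor $e^{-\eta}$ is replaced by $e^{-\eta(1+\ell)^2}$. Thus
$$\mathcal D_{1,2}\{v-u>\ell\}\le\frac1{4\pi}\int\eta\,e^{-\eta(1+\ell)^2}dt=\frac1{4\pi(1+\ell)^2}.$$
Integrating over $\ell>0$ gives $\kappa_{1,2}\le1/(4\pi)$. ∎

## 5. Discussion

With many random colors, the persistent homology of the lunes loses its dependence on the fine arrangement of the points. One measure in each dimension and degree describes all evenly spread sets, and it determines the asymptotics of the constants $c_s$. Several questions remain.

- What is the value of $c_*$? Our lower bound uses only the Euler characteristic, and our upper bound uses only a disk inside each tent.
- Does the cost satisfy a central limit theorem whose limiting variance is the same for all admissible sequences?
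- Does the theorem hold whenever $n/(m\ln m)\to\infty$? We used the stronger assumption only for the critical points near $\partial Q$.
- For a non-uniform density $\varrho$, the radius $R$ varies with the location. Under which regularity assumptions does the total persistence acquire the classical factor $\int\varrho^{1-1/d}$?

## Appendix A. Computing the Cost in the Plane

The authors of [DERS26] ask for a near-linear algorithm that avoids the quadratic overlay of Voronoi tessellations. The graph of $f$ is the upper envelope of Voronoi surfaces studied by Huttenlocher, Kedem, and Sharir [HKS93]. The following argument applies their decomposition.

**Proposition A.1.** *For fixed $s\ge1$ and $n$ generic points in the plane, the merge history of the lunes, and hence $\mathrm{Dgm}_0(f)$ and the cost of the lunar EMST, can be computed in $O(n\log n)$ time on a real RAM.*

*Proof.* Clip everything to a square that contains the points in its interior. For $a\in A_i$, let $P_a$ be its Voronoi domain in $A_i$. For $j\ne i$, let $P_{a,j}$ be its Voronoi domain in $A_i\cup A_j$. These convex polygons have total size $O(n)$ and are computed in $O(n\log n)$ time.

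The closures of the sets $P_a\setminus\bigcup_jP_{a,j}$ tile the square, and $f(x)=\|x-a\|$ on the tile of $a$. Draw rays from $a$ through the vertices of its $s+1$ polygons and through the crossings of their boundaries. The boundaries of two convex polygons cross a linear number of times, so there are $O(n)$ rays in total. Between consecutive rays, the tile is the difference of two nested triangles with apex $a$, which is convex.

Sorting and a plane sweep thus produce a subdivision with $O(n)$ convex cells, on each of which $f$ is convex. Form a graph with a node for each face, edge, and vertex, weighted by the minimum of $f$ on the closed cell. Join incident cells by an arc with the weight of the lower-dimensional one.

Each $F_r$ meets every closed cell in a convex set. So the components of $F_r$ correspond to those of the subgraph with weights at most $r$, compatibly for all $r$. Kruskal's algorithm on this graph finishes the computation. ∎
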